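\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\ve}{vec}
\DeclareMathOperator{\vech}{vech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\mineval}{mineval}
\DeclareMathOperator{\maxeval}{maxeval}
\newcommand{\tp}{\intercal}

\begin{document}

\title{A Short Proof of the Central Limit Theorem for a Multiplicative Correlation Structure in the Large Dimensional Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Hafner, Linton and Tang proved a feasible central limit theorem (CLT) for the minimum distance estimator of a Kronecker product correlation model, with unknown variances and growing dimension. We give a short proof that uses only a Lipschitz bound for one Jacobian, a covariance inequality and the martingale CLT. It needs fewer moments, slower mixing and a weaker rate condition than the original, and no assumption on the Jacobian. The same lemmas give the CLTs for known variances and for the one-step estimator.

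\medskip
\noindent\textbf{Keywords:} Correlation matrix; delta method; Kronecker product; matrix logarithm.
\end{abstract}

\section{Introduction}

A Kronecker product model for an $n\times n$ correlation matrix becomes linear after taking the matrix logarithm. \citet{HLT20} used this to construct a closed-form minimum distance (MD) estimator from $T$ weakly dependent observations. They showed that its studentised linear combinations are asymptotically standard normal as $n,T\to\infty$. The case of practical interest is that of unknown variances, which is the principal result proved in their supplement (\citet{HLT18}, SM hereafter). We reprove it as Theorem \ref{thm main}.

The argument in SM rests on a spectral-norm rate for the sample covariance matrix, a Bernstein inequality for mixing sequences, and a uniform bound over $n^4$ sample fourth moments. It applies the mean value theorem row by row, which calls for an extra assumption on the Jacobian. It then proves consistency of the variance estimator by replacing four estimated matrices one at a time.

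Three observations remove all of these steps.
\begin{enumerate}[(i)]
\item The estimator is a linear function of one smooth map of the sample covariance matrix. The Jacobian of this map is Lipschitz with a constant free of $n$. This single fact controls both the Taylor remainder and the estimated Jacobian.
\item The hypotheses already imply $n^4/T\to0$. In that range the Frobenius-norm rate $n/\sqrt T$ for the sample covariance matrix is enough, and this rate is a variance calculation.
\item The standard error is the root mean square of $T$ scalars. Its consistency follows from the triangle inequality, and the fourth-moment matrix never has to be estimated in any norm.
\end{enumerate}

\subsection{Literature Review}

The closest work is \citet{HLT20} together with SM, and we know of no other proof of their theorem. The estimators and the variance formulas are theirs, as is the plan of applying the CLT of \citet{McLeish74} to the linear term. \citet{LT19} later studied a different estimator, for Kronecker covariance matrices. For fixed $n$, \citet{AH21} derived the limit law of the logarithm of a sample correlation matrix, and \citet{AH26} examined its finite-sample behaviour.

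Our tools are standard. The derivative of the correlation map can be found in \citet{NW90}, and that of the logarithm in Chapter 11 of \citet{Higham08}; we rederive both. Using a dimension-free bound on the Taylor remainder in the delta method is also a known idea. See \citet{PM16} for independent random vectors and \citet{Kolt17} for functions of Gaussian sample covariance operators. Our contribution is to show that these tools, with the observations above, suffice for the studentised statistic under dependence.

\subsection{Roadmap}

Section \ref{sec MD} states the theorem and compares its assumptions with the original ones. Section \ref{sec proof} contains the whole proof. The last two sections are by-products: Section \ref{sec onestep} treats the one-step estimator, and Section \ref{sec misc} treats known variances and gives an example.

\subsection{Notation}

We write $\|\cdot\|_2$, $\|\cdot\|_{\ell_2}$ and $\|\cdot\|_F$ for the Euclidean, spectral and Frobenius norms, and $\|X\|_{L_p}:=(\mathbb E\|X\|_2^p)^{1/p}$. The diagonal part of a square matrix $Z$ is $Z_d$, and $M_d$ is the orthogonal projection $\ve Z\mapsto\ve Z_d$.

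The duplication matrix $D_n$ satisfies $\ve Z=D_n\vech Z$ for symmetric $Z$, and $D_n^+:=(D_n^\tp D_n)^{-1}D_n^\tp$. The matrix $D_nD_n^+$ is the orthogonal projection $\ve Z\mapsto\ve(Z+Z^\tp)/2$. Since $D_n^\tp D_n$ is diagonal with entries 1 and 2, we have $\|D_n\|_{\ell_2}\le\sqrt2$ and $\|D_n^+\|_{\ell_2}\le1$.

Limits are taken along any sequence $n,T\to\infty$ that satisfies the assumptions. The letter $C$ denotes constants that do not depend on $n$ or $T$.

\section{The Minimum Distance Estimator}
\label{sec MD}

Let $y_1,\ldots,y_T\in\mathbb R^n$ have common mean $\mu$ and covariance matrix $\Sigma$, and let $D:=\Sigma_d$. Put
\begin{align*}
x_t&:=y_t-\mu, & u_t&:=\ve(x_tx_t^\tp-\Sigma), & V&:=\frac1T\sum_{t=1}^T\mathbb E[u_tu_t^\tp],\\
\hat x_t&:=y_t-\bar y, & \hat u_t&:=\ve(\hat x_t\hat x_t^\tp-\hat\Sigma_T), & \hat V_T&:=\frac1T\sum_{t=1}^T\hat u_t\hat u_t^\tp,
\end{align*}
where bars denote time averages and $\hat\Sigma_T:=T^{-1}\sum_t\hat x_t\hat x_t^\tp$. For positive definite $S$, define
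\[
\Theta(S):=S_d^{-1/2}SS_d^{-1/2},\qquad F(S):=\ve\log\Theta(S).
\]
The population correlation matrix is $\Theta:=\Theta(\Sigma)$.

The model approximates $\Theta$ by $\Theta^*=\Theta_1^*\otimes\cdots\otimes\Theta_v^*$. It can be written as $\vech\log\Theta^*=E\theta^*$, where $\theta^*\in\mathbb R^s$ lists the free entries of the matrices $\log\Theta_j^*$. The matrix $E$ has full column rank and consists of zeros and ones. Each column marks the positions of one parameter and has at most $n$ ones. Hence
\begin{equation}\label{eqn E}
\mineval(E^\tp E)\le n,\qquad \tr(E^\tp E)\le sn.
\end{equation}
The model need not be correctly specified.

Let $W$ be a non-random positive definite weighting matrix with condition number $\kappa(W)$. The MD estimator and its target are
\[
\hat\theta_T:=\Gamma F(\hat\Sigma_T),\qquad\theta^0:=\Gamma F(\Sigma),\qquad\text{where }\Gamma:=(E^\tp WE)^{-1}E^\tp WD_n^+.
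\]
For positive definite $X$ and $S$, let $R_\tau(X):=[\tau(X-I_n)+I_n]^{-1}$ and
\begin{gather*}
H(X):=\int_0^1R_\tau(X)\otimes R_\tau(X)\,d\tau,\qquad P(X):=I_{n^2}-D_nD_n^+(I_n\otimes X)M_d,\\
L(S):=H(\Theta(S))\,P(\Theta(S))\,(S_d^{-1/2}\otimes S_d^{-1/2}).
\end{gather*}
The variance matrix used in SM and its estimator are then
\[
J:=\Gamma L(\Sigma)VL(\Sigma)^\tp\Gamma^\tp,\qquad\hat J_T:=\Gamma L(\hat\Sigma_T)\hat V_TL(\hat\Sigma_T)^\tp\Gamma^\tp.
\]

In the following assumptions, $K\ge1$ is an absolute constant.

\begin{assumption}\label{assu moments}
We have $\mathbb E|x_{t,i}|^{16}\le K$ for all $t$ and $i$, and the eigenvalues of $\Sigma$ lie in $[1/K,K]$.
\end{assumption}

\begin{assumption}\label{assu mixing}
The strong mixing coefficients of $\{y_t\}$ satisfy $\sum_{h\ge1}\alpha(h)^{1/2}\le K$.
\end{assumption}

\begin{assumption}\label{assu mds}
For all $t$, $\mathbb E[u_t\mid y_1,\ldots,y_{t-1}]=0$.
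\end{assumption}

\begin{assumption}\label{assu rate}
For some $\varpi\ge1$, which may depend on $n$,
\begin{enumerate}[(i)]
\item $\mineval\big(E^\tp WD_n^+L(\Sigma)VL(\Sigma)^\tp D_n^{+\tp}WE\big)\ge(n/\varpi)\mineval^2(W)$;
\item $n^4s^2\varpi^2\kappa^4(W)/T\to0$.
\end{enumerate}
\end{assumption}

\begin{thm}\label{thm main}
Under Assumptions \ref{assu moments}--\ref{assu rate}, for any non-random $c\in\mathbb R^s$ with $\|c\|_2=1$,
\[
\frac{\sqrt T\,c^\tp(\hat\theta_T-\theta^0)}{\sqrt{c^\tp\hat J_Tc}}\xrightarrow{d}N(0,1).
\]
\end{thm}

This contains the original theorem, as a comparison with the hypotheses used in SM shows.
\begin{itemize}
\item There the data have exponential-type tails, the eigenvalues of $\Theta$ and $D$ are bounded away from zero and infinity, and $\alpha(h)$ decays exponentially in a power of $h$. These conditions imply Assumptions \ref{assu moments} and \ref{assu mixing}.
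\item Assumptions \ref{assu mds} and \ref{assu rate}(i) are the martingale and non-degeneracy conditions of SM. There $\varpi$ also satisfies $\mineval(E^\tp E)\ge n/\varpi$, so $\varpi\ge1$ by (\ref{eqn E}).
\item SM requires $n^4s^4\varpi^4\kappa^6(W)\log n/T\to0$, which implies Assumption \ref{assu rate}(ii).
\end{itemize}
We do not need the assumption in SM on the Jacobian at intermediate points, any further condition on the eigenvalues of $V$, or the restriction linking the tail and mixing exponents.

\section{Proof of the Central Limit Theorem}
\label{sec proof}

We cite two results from probability theory.
\begin{itemize}
\item \emph{Davydov's inequality} (\citet{HH80}, Corollary A.2). If $X$ and $Y$ are measurable with respect to two $\sigma$-algebras whose strong mixing coefficient is $\alpha$, then $|\mathrm{cov}(X,Y)|\le8\alpha^{1/2}\|X\|_{L_4}\|Y\|_{L_4}$.
\item \emph{The martingale CLT} (\citet{McLeish74}, Theorem 2.3). If a martingale difference array satisfies $\mathbb E\max_tX_{T,t}^2\to0$ and $\sum_tX_{T,t}^2\xrightarrow{p}1$, then $\sum_tX_{T,t}\xrightarrow{d}N(0,1)$.
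\end{itemize}

\subsection{A Bound for the Jacobian}

Let $\mathcal K$ be the convex set of symmetric $n\times n$ matrices whose eigenvalues lie in $[1/(2K),2K]$. Call a matrix-valued function $f$ on $\mathcal K$ \emph{regular} if, for all $S,S'\in\mathcal K$,
\[
\|f(S)\|_{\ell_2}\le C,\qquad\|f(S)-f(S')\|_{\ell_2}\le C\|S-S'\|_{\ell_2}.
\]

\begin{lemma}\label{lemma jacobian}
The function $L$ is regular, and for $S,\Sigma\in\mathcal K$,
\[
\|F(S)-F(\Sigma)-L(\Sigma)\ve(S-\Sigma)\|_2\le C\|S-\Sigma\|_F^2.
\]
\end{lemma}

\begin{proof}
Sums, products and Kronecker products of regular functions are regular, because $\|AB\|_{\ell_2}\le\|A\|_{\ell_2}\|B\|_{\ell_2}=\|A\otimes B\|_{\ell_2}$. The inverse of a regular function is regular if it is bounded, because $A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}$.

On $\mathcal K$ we have $S_{ii}\in[1/(2K),2K]$ and $|S_{ii}-S'_{ii}|\le\|S-S'\|_{\ell_2}$. So $S_d^{-1/2}$ is regular, and hence so is $\Theta(S)$. The eigenvalues of $\Theta(S)$ are at least $1/(4K^2)$, so $R_\tau(\Theta(S))$ is regular uniformly in $\tau\in[0,1]$. It follows that all three factors of $L$ are regular.

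Next we check that $L$ is the Jacobian of $F$. Write $X=\Theta(S)$ and $Z=S_d^{-1/2}(dS)S_d^{-1/2}$. The product rule gives $dX=Z-(XZ_d+Z_dX)/2$, that is, $\ve dX=P(X)\ve Z$. Diagonalising $X$ shows that
\begin{equation}\label{eqn log}
\log X=\int_0^1(X-I_n)R_\tau\,d\tau=\int_0^1\frac{I_n-R_\tau}{\tau}\,d\tau.
\end{equation}
Since $dR_\tau=-\tau R_\tau(dX)R_\tau$, we get $d\ve\log X=H(X)\ve dX$. Thus $dF=L(S)\ve dS$, and the remainder in the lemma equals
\[
\int_0^1\big[L(\Sigma+\tau(S-\Sigma))-L(\Sigma)\big]\ve(S-\Sigma)\,d\tau.
\]
By regularity its norm is at most $C\|S-\Sigma\|_{\ell_2}\|S-\Sigma\|_F\le C\|S-\Sigma\|_F^2$.
\end{proof}

\subsection{A Rate for $\|\hat\Sigma_T-\Sigma\|_F$}

Suppose Assumptions \ref{assu moments} and \ref{assu mixing} hold. If each $z_t$ is a real function of $y_t$, summing Davydov's inequality over lags gives
\begin{equation}\label{eqn var}
\var(\bar z)\le\frac CT\max_t\|z_t\|_{L_4}^2.
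\end{equation}
Apply this to each coordinate of $x_t$ and of $u_t$. We obtain $\mathbb E\|\bar x\|_2^2\le Cn/T$ and $\mathbb E\|\bar u\|_2^2\le Cn^2/T$. Since $\ve(\hat\Sigma_T-\Sigma)=\bar u-\ve(\bar x\bar x^\tp)$, it follows that
\begin{equation}\label{eqn rates}
\|\bar x\bar x^\tp\|_F=\|\bar x\|_2^2=O_p\Big(\frac nT\Big),\qquad\|\hat\Sigma_T-\Sigma\|_F=O_p\Big(\frac n{\sqrt T}\Big).
\end{equation}
Also $\|u_t\|_2\le\sum_ix_{t,i}^2+\tr\Sigma$, so Minkowski's inequality gives
\begin{equation}\label{eqn u}
\|u_t\|_{L_8}\le Cn.
\end{equation}

\subsection{Proof of Theorem \ref{thm main}}

One more lemma deals with the linear term.

\begin{lemma}\label{lemma clt}
Suppose Assumptions \ref{assu moments}--\ref{assu mds} hold. Let $g\in\mathbb R^{n^2}$ be non-random, with $g^\tp Vg=1$ and $\eta:=n^2\|g\|_2^2/\sqrt T\to0$. Then
\[
\frac1T\sum_{t=1}^T(g^\tp u_t)^2\xrightarrow{p}1,\qquad\sqrt T\,g^\tp\bar u\xrightarrow{d}N(0,1).
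\]
\end{lemma}

\begin{proof}
The variables $\xi_t:=g^\tp u_t$ are martingale differences, and $\|\xi_t\|_{L_8}\le Cn\|g\|_2$ by (\ref{eqn u}). The average $T^{-1}\sum_t\xi_t^2$ has mean one. By (\ref{eqn var}) with $z_t=\xi_t^2$, its variance is at most $C\eta^2$. This proves the first claim. Moreover,
\[
\mathbb E\max_t\frac{\xi_t^2}T\le\frac1T\Big(\sum_{t=1}^T\mathbb E\xi_t^4\Big)^{1/2}\le C\eta,
\]
so the martingale CLT applies to $\xi_t/\sqrt T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Put $\sigma^2:=c^\tp Jc$ and $b:=(E^\tp WE)^{-1}c$. By (\ref{eqn E}) and Assumption \ref{assu rate}(i),
\[
\|\Gamma^\tp c\|_2^2\le sn\maxeval^2(W)\|b\|_2^2,\qquad\sigma^2\ge\frac n\varpi\mineval^2(W)\|b\|_2^2>0.
\]
Set $a:=\Gamma^\tp c/\sigma$ and $\rho:=\kappa(W)\sqrt{s\varpi}$. These bounds and Assumption \ref{assu rate}(ii) give
\begin{equation}\label{eqn rho}
\max(1,\|a\|_2)\le\rho,\qquad\delta:=\frac{\rho^2n^2}{\sqrt T}\to0.
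\end{equation}
In particular, (\ref{eqn rates}) shows that $\hat\Sigma_T\in\mathcal K$ with probability approaching one, and we work on this event.

Let $g:=L(\Sigma)^\tp a$ and $\hat g:=L(\hat\Sigma_T)^\tp a$. Then $g^\tp Vg=1$. By Lemma \ref{lemma jacobian} and (\ref{eqn rates}),
\[
\|g\|_2+\|\hat g\|_2\le C\rho,\qquad\|\hat g-g\|_2=O_p(\rho n/\sqrt T).
\]
Hence Lemma \ref{lemma clt} applies to $g$, with $\eta\le C\delta$. We divide the numerator and the denominator of the statistic by $\sigma$ and treat them in turn.

\subsubsection*{The numerator}

By Lemma \ref{lemma jacobian} and (\ref{eqn rates}),
\begin{align*}
\frac{\sqrt T\,c^\tp(\hat\theta_T-\theta^0)}\sigma
&=\sqrt T\,a^\tp[F(\hat\Sigma_T)-F(\Sigma)]\\
&=\sqrt T\,g^\tp[\bar u-\ve(\bar x\bar x^\tp)]+O_p(\rho n^2/\sqrt T)=\sqrt T\,g^\tp\bar u+O_p(\delta).
\end{align*}
By Lemma \ref{lemma clt}, this converges in distribution to $N(0,1)$.

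\subsubsection*{The denominator}

For a sequence $z=(z_t)$ of scalars or vectors, define the norm $|z|_T:=(T^{-1}\sum_t\|z_t\|_2^2)^{1/2}$. The definition of $\hat J_T$ says that
\[
\sqrt{c^\tp\hat J_Tc}\big/\sigma=|\hat g^\tp\hat u|_T.
\]
Markov's inequality gives $|x|_T=O_p(\sqrt n)$ and $|u|_T=O_p(n)$. Since $\hat x_t=x_t-\bar x$,
\[
\hat u_t-u_t=\ve\big[\bar x\bar x^\tp-x_t\bar x^\tp-\bar xx_t^\tp-(\hat\Sigma_T-\Sigma)\big],
\]
so $|\hat u-u|_T=O_p(n/\sqrt T)$ by (\ref{eqn rates}). The triangle inequality now yields
\[
\big|\,|\hat g^\tp\hat u|_T-|g^\tp u|_T\big|\le\|\hat g-g\|_2\,|u|_T+\|\hat g\|_2\,|\hat u-u|_T=O_p(\delta).
\]
By Lemma \ref{lemma clt}, $|g^\tp u|_T\xrightarrow{p}1$. Slutsky's lemma completes the proof.
\end{proof}

\section{The One-Step Estimator}
\label{sec onestep}

Suppose from now on that $D$ is known, and define
\[
\Theta_D(S):=D^{-1/2}SD^{-1/2},\quad F_D(S):=\ve\log\Theta_D(S),\quad L_D(S):=H(\Theta_D(S))(D^{-1/2}\otimes D^{-1/2}).
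\]
Lemma \ref{lemma jacobian} holds for $(F_D,L_D)$ with the same proof, the factor $P$ now being absent. The MD estimator is $\hat\theta_{T,D}:=\Gamma F_D(\hat\Sigma_T)$.

Let $B:=D_nE$, and let $\Omega(\theta^*)$ be the symmetric matrix with $\ve\Omega(\theta^*)=B\theta^*$. Up to a constant, the average Gaussian log-likelihood at $(\theta^*,\bar y)$ is
\[
-\tfrac12\tr\Omega(\theta^*)-\tfrac12\tr\big[\Theta_D(\hat\Sigma_T)e^{-\Omega(\theta^*)}\big].
\]
Denote its gradient by $q(\theta^*)$. Put
\[
\Xi(X):=\int_0^1\!\!\int_0^1X^{\tau+\tau'-1}\otimes X^{1-\tau-\tau'}d\tau\,d\tau',\quad\Upsilon:=\tfrac12B^\tp\Xi(\Theta)B,\quad\hat\Upsilon:=\tfrac12B^\tp\Xi(\Theta_D(\hat\Sigma_T))B.
\]
The one-step estimator is $\tilde\theta_{T,D}:=\hat\theta_{T,D}+\hat\Upsilon^{-1}q(\hat\theta_{T,D})$.

\begin{assumption}\label{assu onestep}
\leavevmode
\begin{enumerate}[(i)]
\item Each $y_t$ is normal, and $\log\Theta=\Omega(\theta)$ for some $\theta\in\mathbb R^s$.
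\item We have $\mineval(E^\tp E)\ge n/\varpi$ with $\varpi=O(n)$. Also $n^4/T\to0$ and $sn^2\kappa(W)/T\to0$.
\item Let $r(\theta^*):=q(\theta^*)-q(\theta)+\Upsilon(\theta^*-\theta)$. For each fixed $m>0$, the supremum of $\sqrt T\|r(\theta^*)\|_2$ over $\|\theta^*-\theta\|_2\le m\sqrt{n\varpi\kappa(W)/T}$ is $o_p(1)$.
\end{enumerate}
\end{assumption}

Parts (i) and (iii) are the conditions used in SM, and part (ii) is weaker than the rates used there. SM writes both the update and condition (iii) with $-q$ in place of $q$. The proof below works for either sign.

\begin{thm}\label{thm onestep}
Under Assumptions \ref{assu moments}--\ref{assu mds} and \ref{assu onestep}, for any non-random $c\in\mathbb R^s$ with $\|c\|_2=1$,
\[
\frac{\sqrt T\,c^\tp(\tilde\theta_{T,D}-\theta)}{\sqrt{c^\tp\hat\Upsilon^{-1}c}}\xrightarrow{d}N(0,1).
\]
\end{thm}

\begin{proof}
Write $\varepsilon:=n/\sqrt T$, $\kappa:=\kappa(W)$ and $\hat\theta:=\hat\theta_{T,D}$. As before, we may suppose $\hat\Sigma_T\in\mathcal K$. We use Duhamel's formula $de^A=\int_0^1e^{\tau A}(dA)e^{(1-\tau)A}d\tau$.

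\subsubsection*{The score}

Let $\Phi:=\int_0^1\Theta^{-\tau}\otimes\Theta^{\tau-1}d\tau$ and $G:=\Phi(D^{-1/2}\otimes D^{-1/2})$, so that $\|G\|_{\ell_2}\le C$. Duhamel's formula and the identity $\Phi\ve\Theta=\ve I_n$ give
\[
q(\theta)=\tfrac12B^\tp G\ve(\hat\Sigma_T-\Sigma).
\]
By normality, $(\ve A)^\tp V\ve A=2(\ve A)^\tp(\Sigma\otimes\Sigma)\ve A$ for symmetric $A$. Since $V$ annihilates the vectorisations of antisymmetric matrices, $\|V\|_{\ell_2}\le C$. The columns of $G^\tp B$ are vectorisations of symmetric matrices, and $\Phi(\Theta\otimes\Theta)\Phi=\Xi(\Theta)$. Therefore
\begin{equation}\label{eqn info}
\tfrac14B^\tp GVG^\tp B=\Upsilon.
\end{equation}

\subsubsection*{The information matrix}

By (\ref{eqn log}), $\log\Theta_D(S)$ is regular. By Duhamel's formula, so is $\Theta_D(S)^p$, uniformly in $|p|\le1$. Hence $\Xi(\Theta_D(S))$ is regular. Its eigenvalues are at least $1/C$, because this is true of the integrand.

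Put $N:=B\Upsilon^{-1/2}$. Then $N^\tp\Xi(\Theta)N=2I_s$, so $\|N\|_{\ell_2}\le C$. By (\ref{eqn rates}),
\[
\Delta:=\Upsilon^{-1/2}\hat\Upsilon\Upsilon^{-1/2}-I_s=\tfrac12N^\tp\big[\Xi(\Theta_D(\hat\Sigma_T))-\Xi(\Theta)\big]N
\]
has spectral norm $O_p(\varepsilon)$. Also $\|\Upsilon^{-1}\|_{\ell_2}\le C\varpi/n=O(1)$.

\subsubsection*{The initial estimator}

We have $B\Gamma=D_nW^{-1/2}\Pi W^{1/2}D_n^+$, where $\Pi$ is the orthogonal projection onto the range of $W^{1/2}E$. Since $\Pi$ has rank $s$, we get $\|B\Gamma\|_F^2\le2\kappa s$. By Lemma \ref{lemma jacobian} and (\ref{eqn rates}),
\[
B(\hat\theta-\theta)=B\Gamma[L_D(\Sigma)\bar u+e],\qquad\|e\|_2=O_p(n^2/T)=o_p(T^{-1/2}).
\]
Assumption \ref{assu mds} gives $\mathbb E\bar u\bar u^\tp=V/T$, so $\mathbb E\|B\Gamma L_D(\Sigma)\bar u\|_2^2\le C\kappa s/T$. Hence $\|B(\hat\theta-\theta)\|_2=O_p(\sqrt{\kappa s/T})$, and the same rate holds for $\|\Upsilon^{1/2}(\hat\theta-\theta)\|_2$.

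Since $\mineval(B^\tp B)\ge n/\varpi$ and $s\le n^2$, we also have $\|\hat\theta-\theta\|_2=O_p(\sqrt{n\varpi\kappa/T})$. Assumption \ref{assu onestep}(iii) then gives $\sqrt T\|r(\hat\theta)\|_2=o_p(1)$.

\subsubsection*{The studentised statistic}

Let $\sigma^2:=c^\tp\Upsilon^{-1}c$ and $h:=\Upsilon^{-1/2}c/\sigma$, which is a unit vector. Then
\[
c^\tp\hat\Upsilon^{-1}c/\sigma^2=h^\tp(I_s+\Delta)^{-1}h\xrightarrow{p}1.
\]
The definition of $r$ gives $\hat\Upsilon(\tilde\theta_{T,D}-\theta)=q(\theta)+(\hat\Upsilon-\Upsilon)(\hat\theta-\theta)+r(\hat\theta)$. With $g:=\frac12G^\tp Nh$, it follows that
\begin{align*}
\frac{\sqrt T\,c^\tp(\tilde\theta_{T,D}-\theta)}\sigma
&=\sqrt T\,h^\tp(I_s+\Delta)^{-1}\Big[\tfrac12N^\tp G\ve(\hat\Sigma_T-\Sigma)+\Delta\Upsilon^{1/2}(\hat\theta-\theta)+\Upsilon^{-1/2}r(\hat\theta)\Big]\\
&=\sqrt T\,g^\tp\bar u+O_p(\sqrt T\varepsilon^2)+O_p(\varepsilon\sqrt{\kappa s})+o_p(1).
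\end{align*}
The error terms vanish by Assumption \ref{assu onestep}(ii). Finally, $\|g\|_2\le C$, and $g^\tp Vg=1$ by (\ref{eqn info}). Lemma \ref{lemma clt} and Slutsky's lemma finish the proof.
\end{proof}

\section{Miscellaneous Results}
\label{sec misc}

The proof of Theorem \ref{thm main} uses Assumption \ref{assu rate} only to obtain $\sigma>0$ and (\ref{eqn rho}). The conclusion therefore holds for every $c$ for which these two facts can be checked directly. We give two instances.

\begin{corollary}
Suppose Assumptions \ref{assu moments}--\ref{assu mds} hold, $n^4/T\to0$, and $(\ve A)^\tp V\ve A\ge\|A\|_F^2/K$ for all symmetric $A$. Define $\hat J_{T,D}$ like $\hat J_T$, with $L_D$ in place of $L$. Then, for any $W$ and any non-random unit vector $c$,
\[
\frac{\sqrt T\,c^\tp(\hat\theta_{T,D}-\theta^0)}{\sqrt{c^\tp\hat J_{T,D}c}}\xrightarrow{d}N(0,1).
\]
\end{corollary}

\begin{proof}
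The vector $\Gamma^\tp c$ is non-zero and lies in the range of $D_n$. Both factors of $L_D(\Sigma)$ are symmetric, preserve this range, and have eigenvalues at least $1/C$. Hence
\[
\sigma^2:=c^\tp\Gamma L_D(\Sigma)VL_D(\Sigma)^\tp\Gamma^\tp c\ge\|\Gamma^\tp c\|_2^2/C.
\]
So (\ref{eqn rho}) holds with constant $\rho$, and the proof of Theorem \ref{thm main} applies to $(F_D,L_D)$.
\end{proof}

\begin{example}
Let $D$ be unknown, let the $y_t$ be independent $N(0,I_n)$ vectors, and let $W$ be the identity. Let $c$ select an off-diagonal entry of one $\log\Theta_j^*$. The column $Ec$ is orthogonal to the other columns of $E$, so $\Gamma^\tp c$ is the vectorisation of a symmetric matrix with zero diagonal. Since $L(I_n)=I_{n^2}-M_d$, we get $\sigma^2=2\|\Gamma^\tp c\|_2^2$. We may take $\rho=1$, and the conclusion of Theorem \ref{thm main} holds whenever $n^4/T\to0$.
\end{example}

\end{document}
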